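\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uc}{\underline{c}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wind}{wind}
\newcommand{\qed}{\hfill$\square$\bigskip}

\title{The fundamental group of an abelian cover\\ by intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{R\'esum\'e.} Pardini et Tovena ont exprim\'e, au moyen de classes de Chern, l'extension centrale de groupes fondamentaux associ\'ee \`a un rev\^etement ab\'elien totalement ramifi\'e le long de diviseurs amples et flexibles. Nous en donnons une d\'emonstration courte, sans hypoth\`ese de flexibilit\'e: les deux membres de leur formule proviennent d'une m\^eme cocha\^{\i}ne de nombres d'intersection. Nous explicitons aussi une condition de compatibilit\'e sans laquelle la formule peut \^etre fausse.

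\medskip
\textbf{Abstract.} Pardini and Tovena expressed through Chern classes the central extension of fundamental groups attached to a totally ramified abelian cover with ample and flexible branch components. We give a short proof, which does not need flexibility: both sides of their formula come from a single cochain of intersection numbers. We also make explicit a compatibility condition without which the formula can fail.

\section{Introduction.}

This note gives a new proof of the main theorem of Pardini and Tovena \cite{PT}, which extended a result of Catanese and Tovena \cite{CT} on $(\Z/m\Z)^2$-covers of surfaces.

The theorem concerns a totally ramified abelian cover $f:Y\to X$ of smooth complex projective varieties of dimension at least $2$, whose branch components $D_1,\ldots,D_k$ are ample and flexible. Such a cover gives a central extension with finite kernel
\begin{equation}\label{ext}
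0\longrightarrow K\longrightarrow \pi_1(Y)\stackrel{f_*}{\longrightarrow}\pi_1(X)\longrightarrow 1,
\end{equation}
and hence a class $c(f)\in H^2(\pi_1(X),K)\subseteq H^2(X,K)$. One writes $D_j\equiv\sum_l c_{jl}M_l$, where the $M_l$ generate the subgroup of $\Pic(X)$ spanned by the $D_j$ and the eigensheaves of $f_*\cO_Y$, in such a way that each column of $(c_{jl})$ defines an element of $K$. Then $c(f)$ is the combination of the Chern classes of the $M_l$ with these elements as coefficients (\cite{PT}, Thm.~4.4; we refer throughout to the arXiv version).

The original proof is the only one we know. It first determines $K$ from the fundamental group of the complement of the branch locus, by the methods of \cite{Ca} and \cite{CT}. It then develops the theory of abelian covers over the universal covering of $X$ and compares two \v{C}ech cocycles, adjusting several choices by means of systems of congruences.

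None of this is needed here. We deform a triangulation of $X$ until all its edges are loops which miss the branch locus and lift to loops in $Y$. To each triangle we attach its intersection numbers with $D_1,\ldots,D_k$. Read through monodromy, this cochain is the cocycle of (\ref{ext}). Read through winding numbers, it gives the Chern classes of the $D_j$ and of all the eigensheaves. This proves the formula (Thm.~\ref{main}). We also prove everything that its statement relies on: the existence of (\ref{ext}), the description of $K$ (Prop.~\ref{kernel}) and the existence of the matrix $(c_{jl})$ (Lemma~\ref{exist}). Apart from textbook facts, the only input is the Lefschetz theorem for a smooth ample divisor, and flexibility is never used.

One point of the statement needs care. In the presence of torsion the matrix $(c_{jl})$ is not unique, and it has to be chosen compatibly with the eigensheaves (Def.~\ref{dec}). This is assumed in the course of the proof in \cite{PT}, but it is missing from the statement. For an arbitrary matrix the formula is false: in Rem.~\ref{needed} we compute the error term and give an example where it is not zero.

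Several ingredients come from earlier work. Lemma~\ref{lattice} is a reformulation of Pardini's relations among the building data \cite{Pa}; see \cite{Bu} for a similar use of line bundles with rational weights, and \cite{AP} for lattices in the toric case. The fixed point argument of Lemma~\ref{central} is adapted from \cite{PT}, Lemma~3.5. There it comes after the study of (\ref{ext}); we observe that it can come first, and that it then replaces the commutativity theorems for complements of divisors (cf.\ \cite{No}, \cite{Ca}). Finally, our cochain is modelled on the classical obstruction cocycle of a circle bundle \cite{St}.

\section{Abelian covers and their lattices.}

Let $X$ and $Y$ be smooth connected complex projective varieties of dimension $n\geq2$, and let $f:Y\to X$ be a finite Galois cover with abelian group $G$. We start with the standard notation (\cite{Pa}, sections 1 and 2).

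The branch locus is a divisor $D$, with irreducible components $D_1,\ldots,D_k$. Put $U=X\setminus D$ and $V=f^{-1}(U)$, and let $w_j$ be a section of $\cO_X(D_j)$ with divisor $D_j$. The elements of $G$ which fix the reduced divisor $R_j=f^{-1}(D_j)$ pointwise form a cyclic group $G_j$ of order $m_j>1$, and $f^*D_j=m_jR_j$. We let $g_j$ be the generator of $G_j$ such that, in suitable coordinates at any point over a general point of $D_j$,
\begin{equation}\label{local}
f(z)=(z_1^{m_j},z_2,\ldots,z_n),\qquad g_j(z)=(e^{2\pi i/m_j}z_1,z_2,\ldots,z_n).
\end{equation}
We assume that $f$ is \emph{totally ramified}, which means that the $g_j$ generate $G$. Thus $m=\mathrm{lcm}(m_1,\ldots,m_k)$ is the exponent of $G$.

For a character $\chi\in G^*$, the functions $\varphi$ with $\varphi\circ g=\chi(g)\varphi$ for all $g\in G$ form an invertible subsheaf $L_\chi^{-1}$ of $f_*\cO_Y$. Define integers $0\leq a_{\chi,j}<m_j$ by $\chi(g_j)=e^{2\pi i a_{\chi,j}/m_j}$, and set
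\[
v_\chi=(a_{\chi,1}/m_1,\ldots,a_{\chi,k}/m_k)\in\Q^k.
\]

Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$. We shall work with the two dual lattices
\[
\Lambda=\ker(\Z^k\to G,\ e_j\mapsto g_j),\qquad
\Lambda^\vee=\{v\in\Q^k\mid \langle v,\Lambda\rangle\subseteq\Z\}.
\]
So $\Lambda$ consists of the vectors which represent elements of $N=\ker(\bigoplus_jG_j\to G)$. Every $v\in\Lambda^\vee$ defines a character $\chi$ of $G$ by $\chi(g_j)=e^{2\pi iv_j}$, and then $v\in v_\chi+\Z^k$. Hence the $e_j$ and the $v_\chi$ generate $\Lambda^\vee$.

\begin{Lemma}\label{lattice}
\begin{itemize}
\item[a)] There is a homomorphism $L:\Lambda^\vee\to\Pic(X)$ such that $L(e_j)=\cO_X(D_j)$ and $L(v_\chi)=L_\chi$.
\item[b)] For every $v\in\Lambda^\vee$ there are an isomorphism $L(v)^{\otimes m}\cong\cO_X(\sum_j mv_jD_j)$ and a nowhere zero section $\zeta_v$ of $f^*L(v)$ over $V$ such that
\begin{equation}\label{root}
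\zeta_v^{\,m}=f^*\prod_j w_j^{\,mv_j}.
\end{equation}
\end{itemize}
\end{Lemma}

\textsc{Proof.} a) Let $\chi$ be the character defined by $v$, and let $\varphi\neq0$ be a rational function on $Y$ with $\varphi\circ g=\chi(g)\varphi$. By (\ref{local}), the order of any such function along $R_j$ is congruent to $m_jv_j$ modulo $m_j$. Since $\dv\varphi$ is $G$-invariant, there is a divisor $E$ on $X$ with
\[
f^*E=\sum_j m_jv_jR_j-\dv\varphi .
\]
The function $\varphi$ is unique up to a factor in $\mathbf{C}(X)^*$, so $L(v)=\cO_X(E)$ is well defined in $\Pic(X)$. Multiplying the functions $\varphi$ shows that $L$ is additive. For $v=e_j$ we can take $\varphi=1$, and we get $E=D_j$. For $v=v_\chi$, a rational function $b$ on $X$ is a local section of $\cO_X(-E)$ exactly when $\dv(b\varphi)\geq\sum_ja_{\chi,j}R_j$. By the congruence above, this happens exactly when $b\varphi$ is regular. Hence $\cO_X(-E)\cong L_\chi^{-1}$.

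b) Let $w_E$ be a rational section of $\cO_X(E)$ with divisor $E$. Then $\zeta_v=\varphi\, f^*w_E$ has divisor $\sum_jm_jv_jR_j$. Its $m$-th power is the pullback of the rational section $\varphi^mw_E^m$ of $L(v)^{\otimes m}$, whose divisor is $\sum_jmv_jD_j$. \qed

\section{The universal covering of $Y$ and the kernel of $f_*$.}

From now on the $D_j$ are assumed to be ample. This enters only through the Lefschetz theorem \cite{Bo}: \emph{if $R$ is a smooth ample divisor on a smooth connected projective variety $Y$ of dimension at least $2$, then $R$ is connected and $\pi_1(R)\to\pi_1(Y)$ is surjective.}

Let $p:\tilde Y\to Y$ be the universal covering, and fix base points $x_0\in U$, $y_0\in V$ and $\tilde y_0\in\tilde Y$ lying over one another. The lifts to $\tilde Y$ of the elements of $G$ form a group $\Delta$, and there is an exact sequence
\[
1\longrightarrow\pi_1(Y)\longrightarrow\Delta\longrightarrow G\longrightarrow1.
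\]

\begin{Lemma}\label{central}
Each $g_j$ has a lift $\tilde g_j\in\Delta$ which fixes $\tilde R_j=p^{-1}(R_j)$ pointwise. It is central in $\Delta$, and $\tilde g_j^{\,m_j}=1$.
\end{Lemma}

\textsc{Proof.} The divisor $R_j$ is smooth, because it is a union of components of the fixed locus of an automorphism of finite order. It is ample, because $f$ is finite and $m_jR_j=f^*D_j$. So $\tilde R_j$ is connected, by the Lefschetz theorem.

Choose $y\in\tilde R_j$, and let $\tilde g_j$ be the unique lift of $g_j$ fixing $y$. On $\tilde R_j$, the map $\tilde g_j$ and the identity are two lifts of $p$ which agree at $y$, so they coincide. Every $\alpha\in\Delta$ preserves $\tilde R_j$, so $\alpha\tilde g_j\alpha^{-1}$ fixes $y$. It also lifts $g_j$, as $G$ is abelian, and so it equals $\tilde g_j$. Finally, $\tilde g_j^{\,m_j}$ lifts the identity and fixes $y$. \qed

We obtain a homomorphism
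\[
\Phi:\Z^k\to\Delta,\qquad \Phi(x)=\tilde g_1^{\,x_1}\cdots\tilde g_k^{\,x_k}.
\]
Its image $\tilde G$ is a finite central subgroup which maps onto $G$, and $\Phi^{-1}(\pi_1(Y))=\Lambda$.

The map $p^{-1}(V)\to U$ is an unramified Galois covering with group $\Delta$. Let $\theta:\pi_1(U,x_0)\to\Delta$ be its monodromy: the lift of a loop $\ell$ which starts at $\tilde y_0$ ends at $\theta(\ell)\tilde y_0$. Loops are composed from left to right, so $\theta$ is a homomorphism. We call $\ell$ \emph{liftable} if it is the image of a loop in $V$ based at $y_0$, or equivalently if $\theta(\ell)\in\pi_1(Y)$. In that case $\theta(\ell)$ is the class of the lifted loop, and $f_*\theta(\ell)$ is the class of $\ell$ in $\pi_1(X)$.

Consider a complex line bundle on an oriented closed $2$-disc $B$, and a nowhere zero section $\zeta$ of it over $\partial B$. We write $\wind_B(\zeta)$ for the winding number of $\zeta$ in a trivialization over $B$. It does not depend on the trivialization, and it is additive under tensor products. By a \emph{disc in $X$} we mean a continuous map $\delta:B\to X$ whose boundary $\partial\delta$ is a loop in $U$ based at $x_0$. Its intersection number with $D_j$ is $\delta\cdot D_j=\wind_B(\delta^*w_j)$, and we put
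\[
\delta\cdot D=(\delta\cdot D_1,\ldots,\delta\cdot D_k)\in\Z^k.
\]
This applies in particular to spheres, viewed as discs with constant boundary.

\begin{Lemma}\label{disc}
For every disc $\delta$ in $X$ one has $\theta(\partial\delta)=\Phi(\delta\cdot D)$.
\end{Lemma}

\textsc{Proof.} A \emph{meridian} of $D_j$ is a loop in $U$ which follows a path from $x_0$ until it is close to a general point of $D_j$, turns once positively around $D_j$, and returns along the same path. The lift of the path ends near a point of $\tilde R_j$. There $f\circ p$ and $\tilde g_j$ have the form (\ref{local}), because $\tilde g_j$ fixes all of $\tilde R_j$. Hence $\theta$ sends every meridian of $D_j$ to $\tilde g_j$.

Perturb $\delta$, keeping its boundary fixed, so that it meets $D$ transversally and only at general points. Then $\partial\delta$ is homotopic in $U$ to a product of meridians, one for each intersection point, with exponents the signs of the intersections. The claim follows, since the $\tilde g_j$ commute. \qed

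\begin{Proposition}\label{kernel}
\begin{itemize}
\item[a)] Every element of $\pi_1(X)$ is the class of a liftable loop. In particular $f_*$ is onto.
\item[b)] The kernel $K$ of $f_*$ is $\Phi(\Lambda)$. In particular it is finite and central.
\item[c)] One has $\ker\Phi=\bigoplus_jm_j\Z+\{S\cdot D\mid S\in\pi_2(X)\}$. So $\Phi$ induces isomorphisms $(\bigoplus_jG_j)/I\cong\tilde G$ and $N/I\cong K$, where $I$ is the image of $\pi_2(X)$ under $S\mapsto(g_j^{S\cdot D_j})_j$.
\end{itemize}
\end{Proposition}

\textsc{Proof.} Fix a meridian $\mu_j$ of each $D_j$. For $x\in\Z^k$, the loop $\mu^x=\mu_1^{x_1}\cdots\mu_k^{x_k}$ bounds a disc $\delta_x$ with $\delta_x\cdot D=x$, and $\theta(\mu^x)=\Phi(x)$. Note also that loops in $X$ and in $Y$ can be moved into $U$ and $V$ respectively, by general position.

a) Represent the given element by a loop $\ell$ in $U$. Since $\tilde G$ maps onto $G$, the loop $\ell\mu^x$ is liftable for some $x$. It is homotopic to $\ell$ in $X$.

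b) An element of $K$ has the form $\theta(\ell)$, where $\ell$ is liftable and bounds a disc in $X$. By Lemma~\ref{disc} it lies in $\tilde G\cap\pi_1(Y)=\Phi(\Lambda)$. Conversely, if $x\in\Lambda$ then $\mu^x$ is liftable and bounds a disc, so $\Phi(x)\in K$.

c) The vectors $m_je_j$ and $S\cdot D$ lie in $\ker\Phi$ by Lemmas~\ref{central} and \ref{disc}. Conversely, if $\Phi(x)=1$, then $\mu^x$ lifts to a loop which bounds a disc $\delta'$ in $Y$. The discs $\delta_x$ and $f\circ\delta'$ have the same boundary, and they glue to a sphere $S$ with $S\cdot D_j=x_j-m_j(\delta'\cdot R_j)$ for all $j$. \qed

\begin{Remark}\normalfont
This is the description of $K$ and $\tilde G$ given in \cite{PT}, Props.~3.2 and 3.4. There $I$ is defined through the restriction map $H^{2n-2}_c(\tilde X)\to H^{2n-2}_c(\tilde D)\cong\Z^k$, where $\tilde D$ is the preimage of $D$ in the universal covering $\tilde X$ of $X$. The Poincar\'e and Hurewicz isomorphisms $H_c^{2n-2}(\tilde X)\cong H_2(\tilde X)\cong\pi_2(X)$ turn that map into $S\mapsto S\cdot D$.
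\end{Remark}

\section{The class of the extension $0\to K\to\pi_1(Y)\to\pi_1(X)\to1$.}

We write $[M]\in H^2(X,\Z)$ for the Chern class of $M\in\Pic(X)$. Since $\Lambda$ is free of finite rank,
\[
H^2(X,\Lambda)=H^2(X,\Z)\otimes\Lambda=\Hom(\Lambda^\vee,H^2(X,\Z)).
\]
So a homomorphism $F:\Lambda^\vee\to\Pic(X)$ has a Chern class $[F]\in H^2(X,\Lambda)$, characterized by $\langle v,[F]\rangle=[F(v)]$ for all $v\in\Lambda^\vee$. For the homomorphism $L$ of Lemma~\ref{lattice}, the class $[L]$ is determined by the $[D_j]$ and the $[L_\chi]$.

\begin{Definition}\label{dec}
A \emph{decomposition} consists of $M_1,\ldots,M_q\in\Pic(X)$ and an integral matrix $(c_{jl})$, with columns $\uc_1,\ldots,\uc_q$ in $\Lambda$, such that
\begin{equation}\label{decD}
D_j\equiv\sum_{l}c_{jl}M_l\qquad(j=1,\ldots,k).
\end{equation}
It is \emph{compatible} if moreover
\begin{equation}\label{decL}
L_\chi\equiv\sum_l\langle v_\chi,\uc_l\rangle M_l\qquad(\chi\in G^*).
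\end{equation}
The class of a decomposition is $\xi=\Theta_*([M_1],\ldots,[M_q])\in H^2(X,K)$, where $\Theta:\Z^q\to K$ sends the $l$-th basis vector to $\Phi(\uc_l)$.
\end{Definition}

As the $e_j$ and the $v_\chi$ generate $\Lambda^\vee$, conditions (\ref{decD}) and (\ref{decL}) together say that
\begin{equation}\label{decall}
L(v)\equiv\sum_l\langle v,\uc_l\rangle M_l\qquad\text{for all }v\in\Lambda^\vee.
\end{equation}

\begin{Lemma}\label{exist}
Let $A\subseteq\Pic(X)$ be the subgroup generated by the $D_j$ and the $L_\chi$. Every system of generators $M_1,\ldots,M_q$ of $A$ is part of a compatible decomposition. In particular, one can take $A=\bigoplus_l\langle M_l\rangle$.
\end{Lemma}

\textsc{Proof.} Since $\Lambda^\vee$ is free, $L:\Lambda^\vee\to A$ lifts through the surjection $\Z^q\to A$ given by the $M_l$. The components of the lift have the form $v\mapsto\langle v,\uc_l\rangle$ with $\uc_l\in\Lambda$, and this is (\ref{decall}). \qed

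We recall the usual cocycles for the two kinds of classes to be compared. Fix a triangulation of $X$ with ordered vertices, and let $X^1$ be its $1$-skeleton.

\begin{itemize}
\item[(A)] Let $\zeta$ be a nowhere zero section over $X^1$ of a topological complex line bundle on $X$. Then $\tau\mapsto\wind_\tau(\zeta)$, for $\tau$ an oriented triangle, is a cocycle representing the first Chern class of the bundle. This is the definition of that class as an obstruction (\cite{St}, Part III).

\item[(B)] Let $\gamma\mapsto\tilde\gamma$ be a set-theoretic section of $f_*$. The class $c(f)\in H^2(\pi_1(X),K)$ of (\ref{ext}) is that of the cocycle $(\alpha,\beta)\mapsto\tilde\alpha\,\tilde\beta\,(\widetilde{\alpha\beta})^{-1}$. The natural map $H^2(\pi_1(X),K)\to H^2(X,K)$ is injective, since a classifying space for $\pi_1(X)$ is obtained by attaching to $X$ cells of dimension at least $3$. To compute this map, join each vertex to $x_0$ by a path, so that each edge $[rs]$, $r<s$, gives an element $\beta_{rs}\in\pi_1(X)$. A group cocycle is then sent to its value at $(\beta_{rs},\beta_{st})$ on the triangle $[rst]$, $r<s<t$. As $\beta_{rs}\beta_{st}=\beta_{rt}$, the class $c(f)$ is represented on $X$ by
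\[
[rst]\longmapsto\tilde\beta_{rs}\,\tilde\beta_{st}\,\tilde\beta_{rt}^{-1}.
\]
\end{itemize}

\begin{Theorem}\label{main}
Suppose that $f:Y\to X$ is a totally ramified abelian cover of smooth complex projective varieties of dimension at least $2$, and that the components of its branch locus are ample. Then the class of the central extension (\ref{ext}) is the image of $[L]$ under the map induced by $\Phi:\Lambda\to K$:
\[
c(f)=\Phi_*[L].
\]
Consequently $c(f)=\xi$ for every compatible decomposition, and all compatible decompositions have the same class.
\end{Theorem}

\textsc{Proof.} We construct one cochain and read it in two ways.

\medskip
\textsc{Step I:} the cochain.

By Prop.~\ref{kernel}, a), we can represent each $\gamma\in\pi_1(X)$ by a liftable loop $\ell(\gamma)$. In (B) we use the section $\tilde\gamma=\theta(\ell(\gamma))$. Slide every vertex to $x_0$ along its path, and then deform every edge $[rs]$ into the loop $\ell(\beta_{rs})$. This homotopy of $X^1$ extends to $X$, and gives a map $h:X\to X$ homotopic to the identity. The restriction of $h$ to a triangle $\tau$ is a disc in $X$, and we set
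\[
u(\tau)=h|_\tau\cdot D\in\Z^k.
\]

\textsc{Step II:} $\Phi\circ u$ represents $c(f)$.

For $\tau=[rst]$, the boundary of $h|_\tau$ is $\ell(\beta_{rs})\,\ell(\beta_{st})\,\ell(\beta_{rt})^{-1}$. Lemma~\ref{disc} gives
\[
\Phi(u(\tau))=\tilde\beta_{rs}\,\tilde\beta_{st}\,\tilde\beta_{rt}^{-1}.
\]
So $u$ takes values in $\Phi^{-1}(\pi_1(Y))=\Lambda$, and $\Phi\circ u$ is the cocycle in (B).

\medskip
\textsc{Step III:} $u$ represents $[L]$.

Since the loops $\ell(\gamma)$ are liftable, $h|_{X^1}=f\circ\hat h$ for a continuous map $\hat h:X^1\to V$ sending all vertices to $y_0$. For $v\in\Lambda^\vee$, the pullback $\hat h^*\zeta_v$ is therefore a nowhere zero section of $h^*L(v)$ over $X^1$. Taking winding numbers in (\ref{root}) and dividing by $m$, we get
\[
\wind_\tau(\hat h^*\zeta_v)=\sum_jv_j\wind_\tau(h^*w_j)=\langle v,u(\tau)\rangle.
\]
By (A), $\langle v,u\rangle$ is an integral cocycle representing $h^*[L(v)]=[L(v)]$. This holds for every $v\in\Lambda^\vee$, so $u$ is a cocycle representing $[L]$ in $H^2(X,\Lambda)$.

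\medskip
Steps II and III give $c(f)=\Phi_*[L]$. For a compatible decomposition, (\ref{decall}) shows that $[L]=\sum_l[M_l]\otimes\uc_l$, and so $\Phi_*[L]=\xi$. \qed

\begin{Remark}\label{needed}
Condition (\ref{decL}) cannot be omitted, even when $A=\bigoplus_l\langle M_l\rangle$.

\normalfont
The statement of \cite{PT}, Thm.~4.4, asks only for a decomposition with $A=\bigoplus_l\langle M_l\rangle$. Condition (\ref{decL}), for a set of generators of $G^*$, enters in Step III of the proof given there, when two expressions for the transition functions of an eigensheaf in terms of those of the $M_l$ are assumed to agree.

For an arbitrary decomposition, put $\varepsilon(v)=L(v)-\sum_l\langle v,\uc_l\rangle M_l$. Thm.~\ref{main} gives
\[
c(f)=\xi+\Phi_*[\varepsilon].
\]
The homomorphism $\varepsilon$ vanishes on $\Z^k\supseteq m\Lambda^\vee$, so its values are $m$-torsion. In particular, compatibility is automatic if the $M_l$ lie in $A$ and $A$ has no $m$-torsion.

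The following variant of the example in \cite{PT}, Rem.~4.5, has a nonzero error term. Let $X$ be an Enriques surface and let $\eta$ be its canonical class. Then $2\eta\equiv0$, and $[\eta]$ generates the torsion of $H^2(X,\Z)\cong\Z^{10}\oplus\Z/2\Z$, so it is not zero modulo $2$. Take a very ample $H$ and general curves $D_1,D_2,D_3\in|4H|$. The equations $z_j^4=w_j$, with $z_1,z_2,z_3$ in the line bundles $H+\eta$, $H$, $H$, define a smooth connected $(\Z/4\Z)^3$-cover of $X$. The involution $z\mapsto-z$ acts freely on it, because $D_1\cap D_2\cap D_3=\emptyset$. Let $Y$ be the quotient.

The cover $Y\to X$ satisfies all the hypotheses of \cite{PT}. It has $m_j=4$ and $\Lambda=4\Z^3+\Z(2,2,2)$. The $D_j$ are divisible by $4$, so $I=0$ and $K=N=\Z/2\Z$. The $L_\chi$ are the bundles $(a_1+a_2+a_3)H+a_1\eta$, with $0\leq a_j<4$ and $a_1+a_2+a_3$ even. Hence $A=\langle M_1\rangle\oplus\langle M_2\rangle$, where $M_1=2H$ and $M_2=\eta$. Both matrices
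\[
\begin{pmatrix}2&4\\2&0\\2&0\end{pmatrix},\qquad
\begin{pmatrix}2&2\\2&2\\2&2\end{pmatrix}
\]
have their columns in $\Lambda$ and satisfy (\ref{decD}). The first is compatible, and gives $c(f)=[2H]=0$ in $H^2(X,\Z/2\Z)$. The second gives $\xi=[2H]+[\eta]\neq0$.
\end{Remark}

The second formula of Pardini and Tovena (\cite{PT}, Thm.~4.6), which involves only the branch components, follows at once.

\begin{Corollary}
Under the hypotheses of Thm.~\ref{main}, the image of $c(f)$ in $H^2(X,\tilde G)$ is $\Phi_*([D_1],\ldots,[D_k])$.
\end{Corollary}

\textsc{Proof.} Since $\langle e_j,[L]\rangle=[D_j]$, the inclusion $\Lambda\subseteq\Z^k$ sends $[L]$ to $([D_1],\ldots,[D_k])$. Now apply $\Phi:\Z^k\to\tilde G$. \qed

\end{document}
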